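\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\providecommand{\qed}{\hfill $\diamondsuit$\vskip .2cm}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PP}{{\mathcal P}_\rho}
\newcommand{\Pbar}{\bar{\mathcal P}_\rho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Short Proof of Second-Class Particle Transience and of Diffusive
Variance Bounds in One-Dimensional Asymmetric Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a finite-range exclusion process on $\ZZ$ with non-zero drift, in
equilibrium at density $\rho\neq1/2$. Sepp\"al\"ainen and Sethuraman proved
that a second-class particle spends finite expected time at its starting
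point, and that additive functionals of local mean-zero functions have finite
limiting variance. We give a short proof of both theorems that treats all
jump rates at once. It uses no large deviations, no last-passage percolation
and no comparison between exclusion processes. The ingredients are
conservation of particles, the transience of $\ZZ^3$, and the positivity of
one square.
\end{abstract}

\noindent{\sl Abbreviated title}: A Short Proof of Second-Class Transience\\[.15cm]
{\sl AMS subject classifications}: Primary 60K35; secondary 60F05.

\section{Introduction}

In the exclusion process, particles perform random walks on a lattice under
the rule that no site may hold two of them. If one extra particle is added,
the two evolutions can be coupled so that they always differ at a single
site, called the second-class particle. In equilibrium, the occupation time
of the origin has variance of order $t$ exactly when the second-class
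particle spends finite expected time there. This note concerns the proof that
both properties hold in one dimension when the jumps have a drift and the
density $\rho$ is not $1/2$.

We first recall what is known. For reversible processes, the central limit
theorem for additive functionals is due to Kipnis and Varadhan \cite{KV}.
Sethuraman and Xu \cite{SX} identified the local functions of symmetric
exclusion to which it applies; in $d\le2$ the occupation variable is not one
of them (Kipnis \cite{K}). For processes with drift, diffusive bounds in
$d\ge3$ come from Sethuraman, Varadhan and Yau \cite{SVY}, and in $d\le2$
Sethuraman \cite{S} reduced the invariance principle to variance bounds. For
$\rho\ne1/2$ these bounds were proved by Sepp\"al\"ainen and Sethuraman
\cite{SS} in $d=1$, and by Bernardin \cite{B}, with resolvent methods, in
$d=2$. At $\rho=1/2$ the occupation time is superdiffusive in both dimensions
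\cite{B}, \cite{S2}.

The proof in \cite{SS} begins with the totally asymmetric nearest-neighbor
process. There, a variational formula for the second-class particle and large
deviation bounds for last-passage percolation give an exponential tail
estimate. The resulting variance bounds are carried to general rates by
Sethuraman's equivalence theorem for $H_{-1}$ norms \cite{Scomp}. Finer
estimates on the second-class particle have since been found, for instance by
Bal\'azs and Sepp\"al\"ainen \cite{BS} and by Landon and Sosoe \cite{LS}.
These concern nearest-neighbor jumps, so they do not replace the comparison
step. The later account \cite{BGS} refers to \cite{SS}, and we know of no
other proof for general rates.

Our method is to study the resolvent $u=(\lambda-L)^{-1}\xi_0$, where $L$ is
the generator and $\xi_i=\eta_i-\rho$ is the centered occupation variable. We
must bound $G=\la\xi_0,u\ra$ as $\lambda\downarrow0$. The Dirichlet form and
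the conservation law show that, for distinct $i,j\ne0$ and up to errors of
order $1+\sqrt G$,
\[
\la\xi_0\xi_i,u\ra\approx(1-2\rho)G,\qquad \la\xi_0\xi_i\xi_j,u\ra\approx0 .
\]
Since $u$ is an increasing function, $\phi\mapsto\la\xi_0\phi,u\ra/G$ is the
expectation under a probability measure on the sites other than $0$. If $G$
were large, then under this measure $\xi_1,\dots,\xi_n$ would have pairwise
covariances close to $-(1-2\rho)^2$. For large $n$ their sum would have
negative variance.

This positivity argument is the part we believe to be new. The other steps
have precedents, though we prove them all below. Lemma \ref{lem:H} is a
special case of the criterion of \cite{SX}, and its proof is a simple form of
the comparison with free particles used in \cite{B}, \cite{S2}. Using the
current to relate $\xi_0\xi_1$ to $(1-2\rho)\xi_0$, as in Lemma
\ref{lem:current}, is an idea from Section 4 of \cite{SS}, where it controls
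$\xi_0\xi_1$ after $\xi_0$ has been controlled. The passage to general local
functions combines a monotone decomposition, as in \cite{S}, with Newman's
device of dominating covariances by those of linear functions \cite{N}.

\section{Definitions and Results}

Let $\Sigma=\{0,1\}^{\ZZ}$. The jump rates $p:\ZZ\to[0,\infty)$ have finite
support, and $p(0)=0$. As in \cite{SS}, the symmetrization $(p(k)+p(-k))/2$
is assumed irreducible. The drift is $m=\sum_kkp(k)$. A function on $\Sigma$
is \emph{local} if it depends on finitely many coordinates. The exclusion
process $\eta(t)$ has semigroup $T_t$, and its generator acts on local
functions by
\[
L\phi=\sum_{i,j}p(j-i)\,\eta_i(1-\eta_j)\,\nabla_{i,j}\phi,\qquad
\nabla_{i,j}\phi(\eta)=\phi(\eta^{i,j})-\phi(\eta),
\]
where $\eta^{i,j}$ is $\eta$ with the values at $i$ and $j$ swapped.

Let $P_\rho$ be the Bernoulli product measure of density $\rho$, and $\PP$
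the law of the process started from it. We write $E_\rho$ for either
expectation, and $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product
and norm of $L^2(P_\rho)$. Set
\[
\xi_i=\eta_i-\rho,\qquad \chi=\rho(1-\rho),\qquad \alpha=1-2\rho .
\]

We take the following textbook facts as known; see Liggett \cite{Lig},
Chapters I, II and VIII.
\begin{itemize}
\item[(F1)] $T_t$ is a Feller semigroup on $C(\Sigma)$, and the local
functions are a core for $L$.
\item[(F2)] $P_\rho$ is invariant. For local $\phi,\psi$ we have
$\la\phi,L\psi\ra=\la L^*\phi,\psi\ra$, where $L^*$ is the exclusion
generator with rates $p(-\,\cdot\,)$.
\item[(F3)] The basic coupling preserves the coordinatewise order. Hence
$T_t$ maps increasing functions to increasing functions.
\item[(F4)] (Harris' inequality.) Increasing continuous functions have
non-negative covariance under $P_\rho$.
\end{itemize}

To define the second-class particle, choose $(\eta_i)_{i\ne0}$ according to
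$P_\rho$, and run in the basic coupling the two processes that start with
$\eta_0=0$ and with $\eta_0=1$. At time $t$ they differ at exactly one site
$R(t)$. Let $\Pbar$ be the law of the coupled pair.

\begin{definition}
We call the second-class particle $\PP$-transient at $0$ when
$\int_0^\infty\Pbar[R(t)=0]\,dt$ is finite.
\end{definition}

The first of the two main theorems of \cite{SS} is the following.

\begin{theorem}\label{thm:trans}
If $m\ne0$ and $\rho\ne1/2$, then the second-class particle is
$\PP$-transient at $0$.
\end{theorem}

To express this through covariances, let $\partial_ig(\eta)$ be the value of
$g$ with $\eta_i$ set to $1$ minus its value with $\eta_i$ set to $0$.
Integrating out $\eta_i$ gives
\begin{equation}\label{parts}
\la\xi_i\phi,g\ra=\chi\,E_\rho[\phi\,\partial_ig]
\qquad\text{if $\phi$ does not depend on $\eta_i$.}
\end{equation}
Now $\partial_0T_t\xi_0$ is the probability that $R(t)=0$, given the initial
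configuration off the origin. So we have the well-known identity
\begin{equation}\label{relation}
\la\xi_0,T_t\xi_0\ra=\chi\,\Pbar[R(t)=0].
\end{equation}
Both theorems will follow from a bound on the resolvent
\[
u_\lambda=\int_0^\infty e^{-\lambda t}\,T_t\xi_0\,dt,\qquad\lambda>0 .
\]

\begin{proposition}\label{prop:res}
If $m\ne0$ and $\rho\in(0,1)\setminus\{1/2\}$, then
$\sup_{\lambda>0}\la\xi_i,u_\lambda\ra<\infty$ for each $i\in\ZZ$.
\end{proposition}

We come next to additive functionals. For a local function $f$ with
$E_\rho[f]=0$, put
\[
A_f(t)=\int_0^tf(\eta(s))\,ds,\qquad
\sigma^2(f)=\lim_{t\to\infty}t^{-1}E_\rho[A_f(t)^2].
\]
The second main theorem of \cite{SS} says that this limit exists and is
finite. We obtain it in the following form.

\begin{theorem}\label{thm:var}
Let $m\ne0$ and $\rho\ne1/2$. For every local mean-zero $f$ we have
$\int_0^\infty|\la f,T_tf\ra|\,dt<\infty$. The limit $\sigma^2(f)$ exists,
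and
\[
\sigma^2(f)=2\int_0^\infty\la f,T_tf\ra\,dt<\infty .
\]
\end{theorem}

As in \cite{SS}, a theorem of \cite{S} then gives the invariance principle.
That theorem plays no part in the proofs of Theorems \ref{thm:trans} and
\ref{thm:var}.

\begin{corollary}\label{cor:ip}
Under the hypotheses of Theorem \ref{thm:var}, the processes
$N^{-1/2}A_f(Nt)$ converge weakly in $C[0,\infty)$, as $N\to\infty$, to
$B(\sigma^2(f)t)$, where $B$ is a standard Brownian motion.
\end{corollary}

Section 3 proves Proposition \ref{prop:res}. Section 4 deduces the two
theorems and the corollary.

\section{Proof of the resolvent bound Proposition \ref{prop:res}}

In this section the hypotheses of Proposition \ref{prop:res} are in force.
Write $u=u_\lambda$ and $G=\la\xi_0,u\ra$. Constants $C$, and those implied
by $O(\cdot)$, may depend on $p$, on $\rho$ and on the fixed sites under
discussion. They never depend on $\lambda$.

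\subsection{The resolvent and its coefficients}

The function $u$ is continuous, lies in the domain of $L$, and solves
\begin{equation}\label{reseq}
\lambda u-Lu=\xi_0 .
\end{equation}
It is increasing by (F3). Therefore (\ref{parts}) gives
\begin{equation}\label{pos}
\la\xi_i\phi,u\ra\ge0\qquad
\text{for local $\phi\ge0$ not depending on $\eta_i$.}
\end{equation}
In particular $G\ge0$.

For local $\phi$, the identity $E_\rho[L(\phi^2)]=0$ and the invariance of
$P_\rho$ under swaps give the usual Dirichlet form
\[
\la\phi,-L\phi\ra=\frac14\sum_{i,j}p(j-i)\|\nabla_{i,j}\phi\|^2 .
\]
By (F1) there are local $\phi_n$ with $\phi_n\to u$ and $L\phi_n\to Lu$
uniformly. Fatou's lemma and (\ref{reseq}) then yield
\[
\frac14\sum_{i,j}p(j-i)\|\nabla_{i,j}u\|^2\le\la u,-Lu\ra
=G-\lambda\|u\|^2\le G .
\]
By irreducibility, the swap of $0$ and $1$ is a finite product of swaps of
pairs $(k_s,l_s)$ with $p(l_s-k_s)>0$. Swaps preserve $P_\rho$, so
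$\|\nabla_{i,i+1}u\|\le\sum_s\|\nabla_{i+k_s,i+l_s}u\|$ for every $i$.
Squaring and summing over $i$,
\begin{equation}\label{energy}
\sum_i\|\nabla_{i,i+1}u\|^2\le CG .
\end{equation}

For finite $I\subset\ZZ$, define
\[
\xi_I=\prod_{i\in I}\xi_i,\qquad a(I)=\la\xi_I,u\ra ,
\]
so that $a(\{0\})=G$. Write $I\sim I'$ if $I'\ne I$ is the image of $I$ under
the swap of some pair $i,i+1$. In that case
$a(I')-a(I)=\la\xi_I,\nabla_{i,i+1}u\ra$. The functions $\xi_I$ are
orthogonal and have norm at most $1$. Apply Bessel's inequality to $u$ and to
each $\nabla_{i,i+1}u$, and use (\ref{energy}), to get
\begin{equation}\label{bessel}
\sum_Ia(I)^2<\infty,\qquad \sum_{I\sim I'}\big(a(I')-a(I)\big)^2\le CG .
\end{equation}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:H}
{\rm(a)} If $|I|=|I'|$, then $a(I)=a(I')+O(\sqrt G)$.

{\rm(b)} If $|I|=3$, then $a(I)=O(\sqrt G)$.
\end{lemma}

{\it Proof.} Two sets of the same size are joined by a finite chain of
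$\sim$ steps, so (a) follows from (\ref{bessel}).

For (b), let $x_{(1)}\le x_{(2)}\le x_{(3)}$ be the ordered coordinates of
$x\in\ZZ^3$, and put
\[
I(x)=\{x_{(1)},\,x_{(2)}+1,\,x_{(3)}+2\},\qquad b(x)=a(I(x)).
\]
The map $x\mapsto I(x)$ is at most six-to-one. Adding a coordinate vector
$e_l$ to $x$ raises one of the ordered coordinates by $1$ and fixes the other
two, so $I(x)\sim I(x+e_l)$. Hence (\ref{bessel}) gives
\[
b\in\ell^2(\ZZ^3),\qquad \sum_{x}\sum_{l=1}^3\big(b(x+e_l)-b(x)\big)^2\le CG .
\]
Let $\hat b$ be the Fourier transform of $b$, and let
$\omega(\theta)=4\sum_{l=1}^3\sin^2(\theta_l/2)$. Integrals below are with
respect to normalized Lebesgue measure on $[-\pi,\pi]^3$. By Plancherel's
identity the last sum equals $\int\omega|\hat b|^2$. Since $1/\omega$ is
integrable in three dimensions, the Cauchy--Schwarz inequality gives
\[
a(\{0,1,2\})^2=b(0)^2=\Big|\int\hat b\,\Big|^2
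\le\int\frac1\omega\ \int\omega|\hat b|^2\le CG .
\]
Part (a) extends this to every set of three points. \qed

The next lemma is the only place in this section where the drift is used.

\begin{lemma}\label{lem:current}
If $|I|=2$, then $a(I)=\alpha G+O(1+\sqrt G)$.
\end{lemma}

{\it Proof.} For $i\ne j$ let
\[
c_{i,j}=\eta_i(1-\eta_j)-\chi=(1-\rho)\xi_i-\rho\,\xi_j-\xi_i\xi_j .
\]
The centered current of the $L^*$-process across the bond $(x,x+1)$ is the
finite sum
\[
W_x=\sum_{i\le x<j}\big[\,p(i-j)\,c_{i,j}-p(j-i)\,c_{j,i}\,\big],
\]
and conservation of particles reads $L^*\xi_x=W_{x-1}-W_x$. Put
$w_x=\la W_x,u\ra$. This is a fixed finite linear combination of coefficients
$a(x+J)$ with $J$ non-empty. So, for each $\lambda$, the first part of
(\ref{bessel}) shows that $w_x\to0$ as $|x|\to\infty$.

By (F1) and (F2), $\la\xi_x,Lu\ra=\la L^*\xi_x,u\ra=w_{x-1}-w_x$. Taking the
inner product of (\ref{reseq}) with $\xi_x$ and using (\ref{pos}), we find
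\[
w_x-w_{x-1}=\chi{\bf 1}_{\{x=0\}}-\lambda\la\xi_x,u\ra\le\chi{\bf 1}_{\{x=0\}} .
\]
Summing over $x\le0$ gives $w_0\le\chi$, and summing over $x\ge1$ gives
$w_0\ge0$. Thus $w_0=O(1)$.

On the other hand, Lemma \ref{lem:H}(a) gives
$\la c_{i,j},u\ra=\alpha G-a(I)+O(\sqrt G)$ for $i\ne j$. For each $k\ge1$
there are $k$ pairs $i\le0<j$ with $j-i=k$, and
$\sum_{k\ge1}k\,(p(-k)-p(k))=-m$. Therefore
\[
w_0=-m\,\big(\alpha G-a(I)\big)+O(\sqrt G).
\]
Since $m\ne0$, the lemma follows. \qed

\subsection{Proof of Proposition \ref{prop:res}}

Since $\alpha\ne0$, we can fix an integer $n\ge2/\alpha^2$. Let
$S=n^{-1}(\xi_1+\dots+\xi_n)$. The identity $\xi_i^2=\chi+\alpha\xi_i$ gives
\[
(S-\alpha)^2=\Big(\alpha^2+\frac\chi n\Big)+\Big(\frac\alpha n-2\alpha\Big)S
+\frac2{n^2}\sum_{1\le i<j\le n}\xi_i\xi_j .
\]
Multiply by $\xi_0$ and take the inner product with $u$. The left side is
non-negative by (\ref{pos}). On the right,
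$\la\xi_0S,u\ra=\alpha G+O(1+\sqrt G)$ by Lemma \ref{lem:current}, and the
last sum contributes $O(\sqrt G)$ by Lemma \ref{lem:H}(b). Hence
\[
0\le\big\la\xi_0(S-\alpha)^2,u\big\ra
=\Big(-\alpha^2+\frac{\chi+\alpha^2}{n}\Big)G+O(1+\sqrt G).
\]
Because $\chi+\alpha^2=1-3\chi\le1$, the coefficient of $G$ is at most
$-\alpha^2/2$. So $G\le C(1+\sqrt G)$, and $G$ is bounded uniformly in
$\lambda$. Finally, $\la\xi_i,u\ra=G+O(\sqrt G)$ by Lemma \ref{lem:H}(a).
\qed

\section{Proofs of Theorems \ref{thm:trans}, \ref{thm:var}, and Corollary
\ref{cor:ip}}

If $\rho$ is $0$ or $1$, then $R(t)$ is a finite-range random walk with drift
$m$ or $-m$, so its expected time at the origin is finite. In these cases a
mean-zero $f$ vanishes $P_\rho$-almost surely, and the other two statements
are trivial.

Assume then that $0<\rho<1$. By (\ref{parts}) and (F3),
$\la\xi_i,T_t\xi_0\ra\ge0$. Monotone convergence and Proposition
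\ref{prop:res} give
\begin{equation}\label{green}
\int_0^\infty\la\xi_i,T_t\xi_0\ra\,dt
=\lim_{\lambda\downarrow0}\la\xi_i,u_\lambda\ra<\infty
\qquad\text{for every }i\in\ZZ .
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm:trans}.} Take $i=0$ in (\ref{green})
and use (\ref{relation}). \qed

\noindent{\bf Proof of Theorem \ref{thm:var}.} Suppose $f$ depends only on
the sites in the finite set $\Lambda$. Put
\[
K=\max_{i,\eta}|\partial_if(\eta)|,\qquad F=K\sum_{i\in\Lambda}\xi_i,\qquad
f_\pm=\tfrac12(F\pm f).
\]
The functions $f_\pm$ are local, increasing and mean-zero. By (F3) and (F4),
the four numbers $\la g,T_th\ra$ with $g,h\in\{f_+,f_-\}$ are non-negative.
Since $f=f_+-f_-$ and $F=f_++f_-$, it follows that
\[
|\la f,T_tf\ra|\le\la F,T_tF\ra
=K^2\sum_{i,j\in\Lambda}\la\xi_{i-j},T_t\xi_0\ra ,
\]
where the equality uses translation invariance. The right side is integrable
on $[0,\infty)$ by (\ref{green}). By stationarity,
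\[
\frac1tE_\rho[A_f(t)^2]=2\int_0^t\Big(1-\frac st\Big)\la f,T_sf\ra\,ds ,
\]
and dominated convergence completes the proof. \qed

\noindent{\bf Proof of Corollary \ref{cor:ip}.} We use Theorem 1.1(i) of
\cite{S}, which gives the following for finite-range exclusion with non-zero
drift in $d=1$, started from $P_\rho$. If $f=f_+-f_-$, where $f_\pm$ are
local, increasing and mean-zero with $\sigma^2(f_\pm)<\infty$, then
$N^{-1/2}A_f(Nt)$ converges weakly in $C[0,\infty)$ to $B(\sigma^2(f)t)$. The
preceding proof constructs such $f_\pm$, and their limiting variances are
finite by Theorem \ref{thm:var}. \qed

\end{document}
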